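# Is Instant-Runoff Voting the Best Defense Against Coalitional Manipulation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Instant-Runoff Voting (IRV) is the benchmark for resilience to coalitional manipulation, but it is not monotone: a winner can lose by gaining support. Is this defect the price of its resilience? Can any rule do substantially better? We answer no to the first question and yes to the second.

For every number $m$ of candidates, we construct a monotone, Condorcet-consistent rule that is immune to coalitional manipulation whenever a Super Condorcet Winner exists. Its critical parameter in the Perturbed Culture is $0$, against at least $1/7$ for the standard monotone rules with $m\ge5$. Its limit manipulation rate under Impartial Culture is at most that of IRV.

We then construct a polynomial-time Condorcet rule that is optimal, up to a constant factor, over a class of cultures containing the Perturbed Culture, Mallows and Plackett–Luce models. If the favorite leads by $\gamma$, then $O(\gamma^{-2}\log m)$ voters suffice for this rule to elect it and be immune to manipulation. No rule can even elect the favorite reliably with $o(\gamma^{-2}\log m)$ sincere voters, and IRV needs order $\gamma^{-2}m^2$ voters when $\gamma$ is small. Under Impartial Culture, the new rule is immune with limit probability $m^{-\Theta(1)}$, against $e^{-\Omega(m)}$ for IRV.

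## 1 Introduction

By the Gibbard–Satterthwaite theorem, every reasonable voting rule can sometimes be manipulated. Comparisons of how often this happens have repeatedly favored IRV and its variants. This paper asks what can be achieved by rules designed for the purpose.

### 1.1 Motivation

Durand (2026) ranks twenty standard rules by the concentration of preferences they need in order to resist coalitional manipulation. For $m\ge5$, IRV is the only one for which any positive concentration suffices. One stated motivation of that study is that an electorate may insist on an axiom that IRV violates, such as monotonicity. Among standard rules the cost of insisting is large: on the political elections in that study, the share of manipulable profiles rises from 5% to more than 50%.

A comparison of existing rules cannot tell whether this cost is intrinsic. Nor can it tell whether IRV is close to the best possible rule. We address both questions.

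### 1.2 Contributions

We obtain three results. All our rules are anonymous, neutral up to ties, and Condorcet-consistent, and none needs to know the distribution of preferences.

*Monotonicity is compatible with the resilience of IRV.* The *Draft* rule is monotone and is immune to manipulation in every profile with a Super Condorcet Winner (Theorem 2). This condition accounts for almost all the profiles in which IRV is immune, both under Impartial Culture and in the data of Durand (2026).

*An optimal rule.* We measure resilience by the number of voters needed to elect the favorite of a culture without any opportunity for manipulation. The *Relay* rule attains the optimum over all voting rules, $\Theta(\gamma^{-2}\log m)$, whereas IRV needs $\Theta(\gamma^{-2}m^2)$ for small leads (Theorem 8). Relay also improves exponentially on IRV under Impartial Culture (Theorem 9).

*Both improvements together.* A variant of Draft is monotone and needs only $O(\gamma^{-4}\log m)$ voters (Theorem 8).

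### 1.3 Related Work

The empirical resilience of IRV is documented, among others, by Green-Armytage et al. (2016). Durand (2025) explains it through the Super Condorcet Winner, and de Panafieu et al. (2026) show that this explanation is asymptotically exact under Impartial Culture. In that model, Kim and Roush (1996) had shown that many other rules are manipulable with probability tending to $1$. Durand et al. (2016) prove that, for a large class of rules, Condorcet consistency can be added without increasing manipulability. Monotonicity is harder to obtain, since eliminating candidates by positional scores destroys it (Smith, 1973).

The closest precedent for Theorem 2 is informal work by Munsterhjelm, which we cite from memory. He studied the relation in Lemma 1(iii), called its undominated candidates the *resistant set*, and proposed a monotone three-candidate rule known as fpA−fpC. To our knowledge, no monotone selection from the resistant set was known for general $m$. Draft is such a selection.

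Draft turns pairwise strengths into a ranking by the device of Schulze (2011). Relay deletes the weakest arc of a majority cycle, as does Split Cycle (Holliday and Pacuit, 2023). What is new in each case is the measure of strength. For *sincere* voters, sample sizes logarithmic in $m$ were established in the Mallows model by Caragiannis et al. (2016).

### 1.4 Limitations

Our algorithms for Draft and its variant take time exponential in $m$, and we do not claim that Relay is monotone. The improvements over IRV concern large $m$, and the constants are not optimized. We do not claim to dominate IRV profile by profile. Finally, the cultures we consider have a favorite candidate in a strong sense, which many spatial models lack.

### 1.5 Roadmap

Section 2 defines the model and the rules. Section 3 states the results and proves the deterministic ones. Section 4 draws a consequence for published data, and Section 5 lists open problems. The probabilistic proofs are in the technical appendix.

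## 2 Framework

### 2.1 Voting Theory and Model

There are $m\ge3$ candidates and $n$ voters. A *profile* $P$ gives each voter a strict ranking. For a set $E$ of rankings, $P(E)$ is the fraction of voters whose ranking lies in $E$. We write $K+z$ for $K\cup\{z\}$, and $\operatorname{top}(x,K)$ for the set of rankings in which $x$ is the best member of $K$. The *relative plurality score* of $x\in K$ is
$$s(x,K)=|K|\cdot P(\operatorname{top}(x,K)).$$
Its average over $K$ is $1$.

A *voting rule* $f$ maps each profile to one candidate. It is *monotone* if the winner still wins after being moved up on a ballot. It is *Condorcet-consistent* if it elects the Condorcet winner, the candidate who beats every other by a strict majority, whenever there is one. It is *neutral up to ties* if it uses the names of candidates only to break exact ties.

A profile $P$ with $f(P)=a$ is *coalitionally manipulable* (CM) if, for some $d\ne a$, the voters who prefer $d$ to $a$ can change their ballots to obtain a profile $Q$ with $f(Q)=d$. The other ballots are unchanged, so
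$$Q(E)\ge P(E)\qquad\text{for every }E\subseteq\{a\succ d\}.\tag{1}$$
We say that $f$ *protects* $a$ in $P$ if $f(P)=a$ and $P$ is not CM.

A *culture* $\nu$ is a distribution from which voters draw their rankings independently. The uniform distribution $\mu$ is *Impartial Culture*. A *promotion* of $a$ exchanges $a$ with a candidate ranked above it, not necessarily adjacent.

**Definition.** Candidate $a$ is a *favorite* of $\nu$ if promoting $a$ never decreases the probability of a ranking. Its *lead* is $\min_{b\ne a}\,[\nu(a\succ b)-\nu(b\succ a)]$.

In the *Perturbed Culture*, a voter adopts a reference ranking with probability $\theta$ and a uniform ranking otherwise. The top of the reference ranking is then a favorite with lead $\theta$. The top of the reference ranking of a Mallows model is also a favorite, as is the heaviest candidate of a Plackett–Luce model. Mixtures preserve a common favorite.

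**Definition.** For $\gamma\in(0,1]$, the *critical electorate size* $N(f,m,\gamma)$ is the least $n_0$ with the following property: for all $n\ge n_0$ and every culture having a favorite with lead at least $\gamma$, the rule $f$ protects that favorite with probability at least $2/3$. If there is no such $n_0$, it is infinite.

### 2.2 Voting Rules

*IRV* repeatedly eliminates the candidate with the lowest plurality score. *Condorcet-IRV* elects the Condorcet winner if there is one, and the IRV winner otherwise. The following three rules are new.

**Draft.** Two candidates $x,y$ are compared by letting them recruit teams. For disjoint non-empty sets $A,B$, the *payoff* is the average score of team $A$:
$$u(A,B)=\frac1{|A|}\sum_{c\in A}s(c,A\cup B).$$
To break ties, number the pairs $(A,B)$ once and for all, in nondecreasing order of $|A|$. Payoffs are compared lexicographically, first by value and then by this number. Distinct pairs therefore have distinct payoffs.

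The game starts from $A=\{x\}$ and $B=\{y\}$. Candidates outside $A\cup B$ are *free*. At each turn, the side of $y$ may add a free candidate to $B$. If it passes, the side of $x$ either adds a free candidate to $A$ or stops and receives $u(A,B)$. With $z$ ranging over the free candidates, the value of the game is
$$V(A,B)=\min\Big\{\min_z V(A,B+z),\ \max\big\{u(A,B),\ \max_z V(A+z,B)\big\}\Big\}.\tag{2}$$
In particular, $V=u$ when no candidate is free.

Put $S(x,y)=V(\{x\},\{y\})$, and write $x\rhd y$ if $S(x,y)>S(y,x)$. Lemma 1 shows that $\rhd$ is a linear order. Draft elects the Condorcet winner if there is one, and the top of $\rhd$ otherwise. It can be computed with $O(2^mmn+3^mm)$ arithmetic operations.

**Smoothed Draft.** Let $q=\max\{2,\lfloor(n/(16\ln m))^{1/4}\rfloor\}$. Proceed as in Draft, but when $|K|>q$, replace $s(x,K)$ by the average of $s(x,W)$ over the $q$-element sets $W$ with $x\in W\subseteq K$.

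**Relay.** Start from the majority graph, which has an arc $x\to y$ when $P(x\succ y)>1/2$. While the graph contains a directed cycle $c_1\to\dots\to c_k\to c_1$, do the following.

1. Each voter places one token on each candidate of the cycle.
2. Each of her tokens moves from $c_i$ to $c_{i+1}$ as long as she prefers $c_{i+1}$ to $c_i$. Indices are taken modulo $k$.
3. Find the candidate holding the fewest tokens in total, and delete the arc of the cycle that leaves it.

When no cycle remains, elect a candidate with no incoming arc.

Our guarantees hold however the cycles and the final candidate are chosen. For definiteness, take a shortest cycle, with largest total majority margin among these, and choose the final candidate by Borda score. Relay is then anonymous, neutral up to ties, and computable in polynomial time. It is Condorcet-consistent because a Condorcet winner lies on no cycle, so all its outgoing arcs survive.

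### 2.3 Known Results: The Resilience of IRV

A candidate $a$ is a *Super Condorcet Winner* (SCW) if $s(a,K)>1$ for every $K\ni a$ with $|K|\ge2$. IRV and Condorcet-IRV protect every SCW (Durand, 2025). Conversely, under Impartial Culture with $m$ fixed, the probability that IRV is non-CM although no SCW exists tends to $0$ as $n\to\infty$ (de Panafieu et al., 2026, Theorem 2).

In the Perturbed Culture, the *critical concentration parameter* $\theta_c(f,m)$ is the threshold below which the probability of a CM profile tends to $1$ as $n\to\infty$, and above which it tends to $0$. It equals $0$ for IRV. For $m\ge5$, it is at least $1/11$ for Plurality with Runoff, which is not monotone either, and at least $1/7$ for the other eighteen rules of Durand (2026).

## 3 Theoretical Results

We first protect the SCW with a monotone rule. We then introduce a different strengthening of the Condorcet winner, which appears in much smaller electorates, and show that Relay protects it.

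### 3.1 Super Condorcet Winner (SCW) and Monotonicity

Consider 35 voters with $a\succ b\succ c$, 45 with $b\succ a\succ c$, and 20 with $c\succ a\succ b$. Here $a$ is an SCW. If the second group reports $b\succ c\succ a$, Maximin elects $b$. For three candidates, writing $p_x$ for the plurality share of $x$, Equation (2) reads
$$S(x,y)=\min\Big\{3p_x,\ \max\big\{2P(x\succ y),\ \tfrac32(1-p_y)\big\}\Big\}.$$
After the misreport, $S(a,b)=1.05$ and $S(b,a)=0.975$, so the attempt fails under Draft.

The general argument uses only two properties of the scores, which hold for both Draft and Smoothed Draft:

- **(S1)** The scores in $K$ sum to $|K|$.
- **(S2)** Moving $x$ up on a ballot increases no score of another candidate.

**Lemma 1.** *Under (S1) and (S2):*

*(i) the relation $\rhd$ is a strict linear order;*

*(ii) if $x\rhd y$, this remains true after $x$ is moved up on a ballot;*

*(iii) if $s(a,K)>1$ for every $K$ containing $a$ and $d$, then $a\rhd d$.*

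*Proof.* All inductions are on the number of free candidates. By (2), $V(A,B)\ge v$ if and only if both of the following hold:

- (a) $V(A,B+z)\ge v$ for every free $z$;
- (b) $u(A,B)\ge v$, or $V(A+z,B)\ge v$ for some free $z$.

*Merging two teams.* We claim that for disjoint non-empty $A_1,A_2,B$,
$$V(A_1\cup A_2,B)\ge\min\{V(A_1,A_2\cup B),\ V(A_2,A_1\cup B)\}.\tag{3}$$
Let $v$ be the right-hand side. Both of its terms stay at least $v$ when a free $z$ is added to $B$, so (a) follows by induction.

For (b), suppose first that $u(A_1,A_2\cup B)$ and $u(A_2,A_1\cup B)$ are both at least $v$. The value of $u(A_1\cup A_2,B)$ is a weighted average of theirs, and its tie-breaking number is larger than both. Hence it is at least $v$.

Otherwise, say $u(A_1,A_2\cup B)<v$. By (b) for that pair, some free $z$ satisfies $V(A_1+z,A_2\cup B)\ge v$. By (a) for the other pair, $V(A_2,(A_1+z)\cup B)\ge v$. Induction gives $V((A_1\cup A_2)+z,B)\ge v$. This proves (3).

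*Recruiting an intermediary.* Next we claim that for every free $z$,
$$V(A,B)\ge\min\{V(A,B+z),\ V(\{z\},A\cup B)\}.\tag{4}$$
Let $v$ be the right-hand side. Condition (a) holds for $z$ itself. For any other free $z'$, both terms stay at least $v$ when $z'$ is added to $B$, so $V(A,B+z')\ge v$ by induction. Condition (b) holds because (3) gives $V(A+z,B)\ge v$.

*Part (i).* For distinct $x,y,z$, inequality (4) and condition (a) give
$$S(x,y)\ge\min\{V(\{x\},\{y,z\}),\,V(\{z\},\{x,y\})\}\ge\min\{S(x,z),\,S(z,y)\}.\tag{5}$$
Now $S(x,y)$ is the payoff of a pair with $x\in A$, while $S(y,x)$ is the payoff of a pair with $x\in B$. They are therefore distinct, and $\rhd$ is a tournament.

Suppose that $x\rhd y\rhd z\rhd x$, and name the candidates so that $S(x,y)$ is the smallest of $S(x,y),S(y,z),S(z,x)$. Then (5) gives
$$S(y,x)\ge\min\{S(y,z),S(z,x)\}\ge S(x,y),$$
a contradiction. A tournament without a 3-cycle is a linear order.

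*Part (ii).* By (S2), moving $x$ up weakly decreases $u(A,B)$ whenever $x\in B$. By (S1) and (S2), it weakly increases $u(A,B)$ whenever $x\in A$. Since (2) uses only minima and maxima, $S(x,y)$ weakly increases and $S(y,x)$ weakly decreases.

*Part (iii).* For every $B\ni d$, the value of $u(\{a\},B)$ exceeds $1$. By induction in (2), so does that of $V(\{a\},B)$. For every $A\ni d$, the value of $u(A,\{a\})$ is below $1$ by (S1). By induction on the second term of (2), so is that of $V(A,\{a\})$. Hence $S(a,d)>S(d,a)$. ∎

**Theorem 2.** *For all $m$ and $n$, Draft is anonymous, neutral up to ties, Condorcet-consistent, Pareto-efficient and monotone, and it protects every Super Condorcet Winner.*

*Proof.* The first three properties hold by construction.

For Pareto efficiency, a Condorcet winner is never Pareto-dominated, so it suffices to show that some voter ranks the top of $\rhd$ first. Suppose that $x$ is ranked first by somebody and $y$ by nobody. Every payoff with $x\in A$ is positive, so $S(x,y)$ is positive. Applying (a) until no candidate is free shows that $S(y,x)$ has value $0$. Thus $x\rhd y$.

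For monotonicity, move the winner $x$ up. If it was the Condorcet winner, it remains so. Otherwise there was no Condorcet winner, no candidate other than $x$ can become one, and $x$ remains the top of $\rhd$ by Lemma 1(ii).

Finally, let $a$ be an SCW in $P$. It is the Condorcet winner, so it is elected. Let $Q$ arise from an attempt in favor of $d$. For every $K$ containing $a$ and $d$, we have $\operatorname{top}(a,K)\subseteq\{a\succ d\}$, so (1) gives $s(a,K)>1$ in $Q$. Taking $K=\{a,d\}$ shows that $d$ is not the Condorcet winner of $Q$. Lemma 1(iii) shows that it is not the top of $\rhd$ either. ∎

The same argument shows that Smoothed Draft is monotone. Combining Theorem 2 with Section 2.3 and Lemma 10 below gives the following.

**Corollary 3.** *For every $m$, $\theta_c(\mathrm{Draft},m)=0$. Under Impartial Culture, the probability that Draft is CM while IRV is not tends to $0$ as $n\to\infty$.*

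### 3.2 Cycle-Safe Condorcet Winner (CSCW)

The SCW condition is statistically demanding. In a set of $k$ candidates, a favorite with lead $\gamma$ may exceed the average plurality share by only about $\gamma/k$, and manipulators have exponentially many sets in which to look for an unlucky fluctuation. In Relay, by contrast, the token count of a candidate depends mostly on its few neighbors on the cycle.

Consider a cyclic arrangement of $k\ge2$ distinct candidates in which $d$ follows $a$. Let $b_1,\dots,b_{k-1}$ be the successive predecessors of $a$, so that $b_{k-1}=d$, and put $b_0=a$. The token that starts on $b_j$ stops on $a$ exactly when the ranking lies in
$$E_j=\{a\succ d\ \text{ and }\ a\succ b_1\succ\dots\succ b_j\},\qquad 0\le j\le k-1.$$

**Definition.** Candidate $a$ is a *Cycle-Safe Condorcet Winner* (CSCW) if $\sum_{j=0}^{k-1}P(E_j)>1$ for every such arrangement.

In words, $a$ collects more tokens than average on every possible cycle. The case $k=2$ says that $a$ is a Condorcet winner.

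**Proposition 4.** *Relay protects every CSCW.*

*Proof.* A CSCW $a$ is elected, being a Condorcet winner. Let $Q$ arise from an attempt in favor of $d$. By (1), the arc $a\to d$ belongs to the majority graph of $Q$. For any cycle through this arc, each $E_j$ is contained in $\{a\succ d\}$, so $a$ still collects more than $n$ tokens. The average is $n$, so the arc is never deleted, and $d$ is not elected. ∎

The next proposition shows that a favorite receives more than its share of tokens in expectation, however the other candidates are correlated. Moreover, the share can be certified by terms that decay geometrically.

**Proposition 5.** *Let $a$ be a favorite of $\nu$. For every cyclic arrangement, there are numbers $\beta_1,\dots,\beta_{k-1}\ge0$ such that*
$$\nu(E_j)\ge\beta_j,\qquad \beta_j\le\frac{2^{1-j}}{j+1},\qquad\sum_{j=1}^{k-1}\beta_j=\frac12 .$$

The proof is in Appendix B.1. Since $\nu(E_0)\ge(1+\gamma)/2$ when the lead is at least $\gamma$, a concentration argument (Appendix B.2) gives the following.

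**Theorem 6.** *A favorite with lead at least $\gamma$ is a CSCW with probability at least $1-2m\exp(-n\gamma^2/128)$.*

**Corollary 7.** *Relay protects such a favorite with at least that probability. In particular, $\theta_c(\mathrm{Relay},m)=0$.*

### 3.3 Critical Electorate Sizes

We can now compare the new rules with IRV and with the best possible rule. The two theorems of this section are proved in Appendices B.3 to B.5.

**Theorem 8.** *Let $m\ge3$ and $0<\gamma\le1/3$.*

1. *Relay satisfies $N\le\lceil128\,\gamma^{-2}\ln(6m)\rceil$.*
2. *Every voting rule satisfies $N\ge\frac16\gamma^{-2}\ln(4m/9)$. This holds even if the rule is only required to elect the favorite when all voters are sincere.*
3. *Smoothed Draft satisfies $N\le\lceil1296\,\gamma^{-4}\ln m\rceil$.*
4. *Draft, IRV and Condorcet-IRV satisfy $N\le\lceil4\gamma^{-2}m^2\rceil$.*
5. *For each $m\ge41$ and all sufficiently small $\gamma$, IRV and Condorcet-IRV satisfy $N\ge\gamma^{-2}m^2/3600$.*

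**Table 1.** Summary of the results. The first row follows from Durand (2026), for $m\ge5$.

| Rule | Monotone | $\theta_c$ | Critical electorate size |
|---|---|---|---|
| The nineteen standard rules other than IRV | some | $\ge1/11$ | infinite for $\gamma<1/11$ |
| IRV, Condorcet-IRV | no | $0$ | $\Theta(\gamma^{-2}m^2)$ for small $\gamma$ |
| Draft | yes | $0$ | $O(\gamma^{-2}m^2)$ |
| Smoothed Draft | yes | $0$ | $O(\gamma^{-4}\log m)$ |
| Relay | not claimed | $0$ | $O(\gamma^{-2}\log m)$ |
| Any rule | | | $\Omega(\gamma^{-2}\log m)$ |

Immunity to coalitions of every size thus costs only a constant factor more voters than identifying the favorite from sincere ballots. A gap between Relay and IRV remains when no candidate has any lead.

**Theorem 9.** *Let $I_n(f,m)$ be the probability that $f$ is non-CM under Impartial Culture. For all sufficiently large $m$,*
$$\liminf_{n\to\infty}I_n(\mathrm{Relay},m)\ge m^{-15},\qquad \limsup_{n\to\infty}I_n(\mathrm{IRV},m)\le m\,e^{-m/45}.$$
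*The second bound also holds for Condorcet-IRV. Every Condorcet-consistent rule satisfies $\limsup_n I_n(f,m)\le m^{-1+o(1)}$ as $m\to\infty$.*

Equal treatment of the candidates matters in Theorem 9. Electing a fixed default candidate whenever there is no Condorcet winner also gives a polynomial bound, but only because it protects that one candidate.

## 4 Numerical Consequences

We ran no new experiments. However, by Theorem 2, the share of profiles in which Draft is CM is at most the share without an SCW. Durand (2026, Figure 2) reports that share for two datasets, restricted to $m\ge5$, which gives Table 2.

**Table 2.** Share of CM profiles.

| Dataset | Monotone rules in Durand (2026) | IRV | Draft |
|---|---|---|---|
| Netflix | $\ge83.8\%$ | $6.9\%$ | $\le7.0\%$ |
| FairVote | $\ge52.1\%$ | $5.1\%$ | $\le5.1\%$ |

On both datasets, Draft is manipulable less than a tenth as often as any monotone rule in that study.

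## 5 Future Work

The main remaining question is whether a monotone rule can attain the optimal size $\Theta(\gamma^{-2}\log m)$. It is also open whether a monotone rule protecting every SCW can be computed in polynomial time, or can be independent of clones. Under Impartial Culture, we do not know the best exponent in Theorem 9, nor whether an anonymous rule that is neutral up to ties can stay immune with constant probability as $m$ grows.

# Technical Appendix

## A Theoretical Preliminaries

### A.1 Standard Inequalities

If $\nu(E)=p>0$ and $t\ge0$, the Hoeffding and Chernoff bounds give
$$\Pr[P(E)\le p-t]\le\min\{e^{-2nt^2},\ e^{-nt^2/(2p)}\}.\tag{6}$$

We also use two facts about finite centered Gaussian families (see Boucheron et al., 2013).

- *Sudakov–Fernique inequality.* If $\mathbb E(Y_i-Y_j)^2\ge\mathbb E(X_i-X_j)^2$ for all $i,j$, then $\mathbb E\max Y_i\ge\mathbb E\max X_i$.
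- *Gaussian concentration.* If all variances are at most $v$, then $\Pr[\max Y_i\le\mathbb E\max Y_i-t]\le e^{-t^2/(2v)}$ for $t\ge0$.

### A.2 Cultures with a Favorite

If $a$ is a favorite of $\nu$, it is also a favorite of the distribution induced on the rankings of any $K\ni a$. Indeed, a promotion within $K$ maps the extensions of one ranking of $K$ bijectively to those of the other, and promotes $a$ in each of them.

**Lemma 10.** *If $a$ is a favorite with lead at least $\gamma$, then $\nu(\operatorname{top}(a,K))\ge(1+\gamma)/|K|$ for every $K\ni a$ with $|K|\ge2$. Moreover, $a$ is an SCW with probability at least $1-2^{m-1}\exp(-n\gamma^2/(4m))$.*

*Proof.* Let $k=|K|$, and let $p_i$ be the probability that $a$ has rank $i$ in $K$. Promotion gives $p_1\ge p_i$. Hence
$$(k-1)\frac{1+\gamma}2\le\sum_{b\in K\setminus\{a\}}\nu(a\succ b)=\sum_i(k-i)p_i\le\frac{k(k-1)}2\,p_1,$$
which is the first claim. By (6) with $t=p_1\gamma/(1+\gamma)$, the SCW condition fails for $K$ with probability at most $\exp(-n\gamma^2/(2k(1+\gamma)))$. There are fewer than $2^{m-1}$ sets $K$. ∎

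### A.3 A Tilted Culture

Fix $a$. Let $\chi_b$ equal $1$ if $a\succ b$ and $-1$ otherwise, and put $h=\frac1{m-1}\sum_{b\ne a}\chi_b$. Write $\mu(g)$ for the mean of $g$ under Impartial Culture. Since $\mu(\chi_b\chi_c)=1/3$ for $b\ne c$,
$$\mu(h)=0,\qquad\sigma^2:=\mu(h^2)=\mu(h\chi_b)=\frac{m+1}{3(m-1)}\in\Big(\frac13,\frac23\Big].$$

For $\gamma\le1/3$, define the culture $\nu_{a,\gamma}=(1+3\gamma h)\mu$. Promoting $a$ increases $h$, so $a$ is a favorite, with lead $3\gamma\sigma^2\ge\gamma$.

The likelihood ratio of an $n$-voter profile has second moment $(1+9\gamma^2\sigma^2)^n\le e^{6n\gamma^2}$ under $\mu$. By the Cauchy–Schwarz inequality, every set $F$ of profiles therefore satisfies
$$\Pr\nolimits_{\nu_{a,\gamma}}[F]\le e^{3n\gamma^2}\,\Pr\nolimits_\mu[F]^{1/2}.\tag{7}$$

## B Proofs of Theoretical Results

### B.1 The Token Share of a Favorite

*Proof of Proposition 5.* For $0\le j\le k-2$, let $L_j=\{b_1\succ\dots\succ b_j\succ a\}$, with $L_0$ the set of all rankings. Define
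$$y_j=\frac{\nu(L_j)}{j+2}\quad(0\le j\le k-2),\qquad y_{k-1}=0,\qquad\beta_j=y_{j-1}-y_j .$$
The sets $L_j$ decrease, so $\beta_j\ge0$. The sum of the $\beta_j$ is $y_0=1/2$.

*Upper bound on $\beta_j$.* Start from the order $(b_1,\dots,b_j,a)$. Choose $J\subseteq\{1,\dots,j\}$, and exchange $a$ successively with $b_i$ for $i\in J$, in decreasing order of $i$. Each step is a promotion. The $2^j$ resulting orders are distinct, because $J$ is the set of indices $i$ for which $b_i$ has left position $i$. Thus $\nu(L_j)\le2^{-j}$, and $\beta_j\le y_{j-1}\le2^{1-j}/(j+1)$.

*Lower bound on $\nu(E_j)$.* Fix $0\le j\le k-2$, and restrict rankings to the $j+2$ distinct candidates $a,d,b_1,\dots,b_j$. For $0\le l\le j$, let
$$\omega_l=(a,b_1,\dots,b_l,d,b_{l+1},\dots,b_j).$$
Then $E_j=\{\omega_0,\dots,\omega_j\}$.

The set $L_j$ consists of $j+2$ orders. Each can be turned into $\omega_j$ by promotions: exchange $a$ with $d$ if $d\succ a$, which puts $d$ last, and then move $a$ to the top by adjacent exchanges. Therefore
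$$\nu(\omega_j)\ge y_j.\tag{8}$$
For $j=k-2$, the order $\omega_j$ is exactly $E_{k-1}$. So (8) gives $\nu(E_{k-1})\ge y_{k-2}=\beta_{k-1}$.

Now let $1\le j\le k-2$ and $O_j=\{b_1\succ\dots\succ b_j\}$. Exchanging $a$ and $b_j$ interchanges the sets $L_{j-1}$ and $O_j$, and hence maps $L_{j-1}\setminus O_j$ bijectively onto $O_j\setminus L_{j-1}$. For $j=1$ both differences are empty. For $j\ge2$, every order in the first has $b_j\succ b_{j-1}\succ a$, so the exchange is a promotion. In both cases,
$$\nu(L_{j-1})\le\nu(O_j).\tag{9}$$

An order in $O_j\setminus L_j$ has the $b_i$ sorted and $a$ above $b_j$. Moving $a$ to the top by adjacent exchanges turns it into some $\omega_l$. Counting the possible positions of $a$ above $b_j$, each $\omega_l$ with $l<j$ arises from $j+1$ orders, and $\omega_j$ arises from $j$ orders. Hence
$$\nu(O_j)-\nu(L_j)\le(j+1)\,\nu(E_j)-\nu(\omega_j).\tag{10}$$

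Combining (8), (9) and (10),
$$(j+1)\,\nu(E_j)\ge(j+1)y_{j-1}-(j+2)y_j+y_j=(j+1)\beta_j .\qquad∎$$

### B.2 Existence of a CSCW

*Proof of Theorem 6.* Put $\Lambda=n\gamma^2/128$. We may assume $me^{-\Lambda}\le1/2$, since the claim is trivial otherwise.

The set $E_j$ is determined by $(d,b_1,\dots,b_j)$, so over all arrangements it takes at most $m^{j+1}$ values. By (6) and a union bound, except with probability $\sum_{j\ge0}(me^{-\Lambda})^{j+1}\le2me^{-\Lambda}$, all these sets satisfy
$$P(E_0)\ge\nu(E_0)-\sqrt{\frac{\Lambda}{2n}},\qquad P(E_j)\ge\nu(E_j)-\sqrt{\frac{2(j+1)\Lambda\,\nu(E_j)}n}\quad(j\ge1).$$

For $c\ge0$, the function $x\mapsto\max\{0,x-\sqrt{cx}\}$ is nondecreasing. As $P(E_j)\ge0$, Proposition 5 therefore gives
$$P(E_j)\ge\beta_j-2^{1-j/2}\sqrt{\Lambda/n}\qquad(j\ge1).$$
Summing, every arrangement satisfies
$$\sum_{j=0}^{k-1}P(E_j)\ge1+\frac\gamma2-\Big(\frac1{\sqrt2}+2+2\sqrt2\Big)\frac{\gamma}{\sqrt{128}}>1+\frac\gamma2-0.49\,\gamma>1.\qquad∎$$

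### B.3 Parts 1 to 4 of Theorem 8

Part 1 follows from Corollary 7. Part 4 follows from Lemma 10, since $2^{m-1}e^{-m}<1/3$ and the three rules protect every SCW.

*Part 2.* For any rule and any $n$, some candidate $a$ is elected with probability at most $1/m$ under $\mu$. By (7), it is elected with probability at most $e^{3n\gamma^2}/\sqrt m$ under $\nu_{a,\gamma}$. This reaches $2/3$ only if $6n\gamma^2\ge\ln(4m/9)$.

*Part 3.* Suppose that
$$|W|\cdot P(\operatorname{top}(a,W))>1+\frac1q\qquad\text{for all }W\ni a\text{ with }2\le|W|\le q+1.\tag{11}$$
Then $a$ is the Condorcet winner and is elected. Let $Q$ arise from an attempt in favor of $d$, and let $K$ contain $a$ and $d$. If $|K|\le q$, then $s(a,K)>1$ in $Q$ by (1). If $|K|>q$, each term in the average defining the smoothed score satisfies
$$q\,Q(\operatorname{top}(a,W))\ge q\,P(\operatorname{top}(a,W+d))>\frac q{q+1}\Big(1+\frac1q\Big)=1.$$
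As in Theorem 2, $d$ is neither the Condorcet winner of $Q$ nor the top of $\rhd$. So (11) implies that $a$ is protected.

Now let $a$ be a favorite with lead at least $\gamma$, and let $n\ge1296\gamma^{-4}\ln m$. Then $q\ge\lfloor3/\gamma\rfloor\ge2/\gamma$ and $n\ge16q^4\ln m$. For each $W$ in (11), Lemma 10 gives
$$p:=\nu(\operatorname{top}(a,W))\ge\frac{1+\gamma}{|W|}\ge\frac1q.$$
Since $1+1/q\le1+\gamma/2\le(1+\gamma)(1-\gamma/4)$, a failure at $W$ requires $P(\operatorname{top}(a,W))\le(1-\gamma/4)p$. By (6), this has probability at most
$$e^{-n\gamma^2/(32q)}\le e^{-n/(8q^3)}\le m^{-2q}.$$
There are at most $m^q$ sets $W$, so (11) fails with probability at most $m^{-q}<1/3$. This bound tends to $0$ with $n$, which also gives $\theta_c=0$. ∎

### B.4 IRV and Condorcet-IRV

For IRV, a manipulation lemma of the following kind is due to de Panafieu et al. (2026). We give a direct proof that also covers Condorcet-IRV.

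**Lemma 11.** *Fix $m$ and a set $K\ni a$ of size $k\ge4$. Let $n$ be large enough, let $P$ be close enough to $\mu$, and suppose that $P(\operatorname{top}(a,K))<1/k-1/n$. Then neither IRV nor Condorcet-IRV protects $a$.*

*Proof.* Let $p$ be the number of ballots on which $a$ is first in $K$. Let $d$ be a member of $K$ that is most often second in $K$ on these ballots.

The voters who prefer $d$ to $a$ manipulate as follows. All of them put $a$ last. For each $x\in K\setminus\{a,d\}$, just enough of them start their ballot with $x\succ d$ to give $x$ exactly $p+1$ first places in $K$. The others put $d$ first.

In what follows, shares are given up to errors that vanish as $P\to\mu$ and $n\to\infty$. Each $x$ uses a share $1/(2k)$ of the electorate, which leaves a share $1/k$ for $d$.

*While $k'>k$ candidates remain,* each candidate outside $K$ has share $1/(2k')$, and each member of $K$ has share at least $1/k'$. So the candidates outside $K$ are eliminated first.

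*When $K$ remains,* $a$ has $p$ votes and each $x$ has $p+1$. Since $p+1<n/k$, candidate $d$ has more than $p+1$. So $a$ is eliminated. Candidate $d$ receives the most transfers and is strictly ahead in the next round.

*When $j$ candidates remain, with $2\le j\le k-2$,* the shares of $d$ and of each rival are, respectively,
$$\frac1{j(j+1)}+\frac12-\frac{j-1}{2k}\qquad\text{and}\qquad\frac{j+2}{2j(j+1)}+\frac1{2k}.$$
In each expression the first term comes from the sincere voters. The difference is $\frac{j(k-j-1)}{2k(j+1)}>0$. Thus $d$ wins under IRV.

Finally, against any third candidate, $a$ obtains a share $1/3$ and $d$ obtains at least $\frac16+\frac12-\frac1{2k}>\frac12$. No candidate other than $d$ can be a Condorcet winner, so $d$ also wins under Condorcet-IRV. ∎

*Proof of Theorem 8(5) and of the IRV bounds in Theorem 9.* Fix $m\ge9$ and $t\ge0$. Draw profiles from $\nu_{a,\gamma}$, with $n\to\infty$ and $n\gamma^2\le t$. The case $t=0$ is Impartial Culture.

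Form $r=\lfloor(m-1)/2\rfloor\ge4$ disjoint pairs of opponents of $a$. Consider the $2^r$ sets $K$ consisting of $a$ and one member of each pair. They have size $k=r+1\ge m/2$. By the central limit theorem, the variables
$$\sqrt n\,\big[\nu_{a,\gamma}(\operatorname{top}(a,K))-P(\operatorname{top}(a,K))\big]$$
converge jointly to a centered Gaussian family $(Y_K)$, with covariances $1/|K\cup K'|-1/k^2$. We have $\nu_{a,\gamma}(\operatorname{top}(a,K))\le(1+3\gamma)/k$, and $P\to\mu$ in probability. Lemma 11 therefore gives
$$\limsup_{n\to\infty}\Pr[a\text{ is protected}]\le\Pr\Big[\max_KY_K\le3\sqrt t/k\Big].\tag{12}$$

If $K$ and $K'$ differ in $i$ pairs, then
$$\mathbb E(Y_K-Y_{K'})^2=\frac2k-\frac2{k+i}\ge\frac i{k^2}.$$
Compare with $X_K=\frac1{2k}\sum_{l=1}^r\pm g_l$, where the $g_l$ are independent standard normal variables and the signs record the choices defining $K$. Here $\mathbb E(X_K-X_{K'})^2=i/k^2$. By the Sudakov–Fernique inequality,
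$$\mathbb E\max_KY_K\ge\mathbb E\max_KX_K=\frac r{k\sqrt{2\pi}}>0.3 .$$
All variances are at most $1/k\le2/m$, so Gaussian concentration gives
$$\Pr\Big[\max_KY_K\le x\Big]\le\exp\big(-m(0.3-x)^2/4\big)\qquad(0\le x\le0.3).$$

For $t=0$, the bound in (12) is at most $e^{-m/45}$. Summing over $a$ proves the IRV and Condorcet-IRV bounds of Theorem 9.

For $t=m^2/3600$, we have $3\sqrt t/k\le0.1$. The bound in (12) is then at most $e^{-m/100}$, which is below $2/3$ for $m\ge41$. Taking $n=\lfloor t/\gamma^2\rfloor$ with $\gamma\to0$ proves Theorem 8(5). ∎

### B.5 Impartial Culture

*Proof of the bound for Relay in Theorem 9.* For functions $g$ on rankings, the variables $\sqrt n\,(P(g)-\mu(g))$ converge jointly to a centered Gaussian family $Z(g)$ with the covariances of $\mu$. We identify sets with their indicators. By cyclic symmetry, $\sum_j\mu(E_j)=1$ for every arrangement. Hence the lower limit of the probability that $a$ is a CSCW is at least
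$$\Pr\Big[\sum_jZ(E_j)>0\text{ for every arrangement}\Big].$$

Take $h$ and $\sigma$ from Appendix A.3. The variable $G=Z(h)/\sigma$ is standard normal, and we can write
$$Z(E)=\frac{\mu(h\mathbf 1_E)}{\sigma}\,G+Z'(E),$$
where the family $Z'$ is independent of $G$ and $\operatorname{Var}Z'(E)\le\mu(E)$.

The sets that involve exactly $i$ opponents are of two kinds. One is $E_{i-1}$ with $k\ge i+1$, of probability $i/(i+1)!$. The other is $E_{k-1}$ with $k=i+1$, of probability $1/(i+1)!$. There are at most $2m^i$ such sets.

Put $\ell=\sqrt{2\ln(5m)}$. By the Gaussian tail bound, with probability at least $1-2\sum_{i\ge1}5^{-i}=1/2$, all these sets satisfy $Z'(E)\ge-\ell\sqrt{i\,\mu(E)}$. Since $(k-1)/k!\le k^2/(k+1)!$, every arrangement of length $k$ then satisfies
$$\sum_jZ'(E_j)\ge-\ell\sum_{i=1}^k\frac i{\sqrt{(i+1)!}}.$$
The last sum is below $1.53$ for $k=2$, and below $2.83$ for every $k$.

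On a set $E$ involving $i$ opponents, $a$ is above all of them. It is above any other opponent with conditional probability $(i+1)/(i+2)$. Thus $\mu(h\mathbf 1_E)\ge\mu(E)\,i/(i+2)$. It follows that $\sum_j\mu(h\mathbf 1_{E_j})$ is at least $1/3$ for $k=2$, and at least $\frac12\cdot\frac13+\frac12\cdot\frac12=\frac5{12}$ for $k\ge3$.

For large $m$ we have $\sigma\le0.58$. If in addition $G\ge3.95\,\ell$, every sum $\sum_jZ(E_j)$ is positive. The two independent conditions hold together with probability at least
$$\tfrac12\Pr[G\ge3.95\,\ell]=m^{-3.95^2+o(1)},$$
which exceeds $m^{-16}$ for large $m$. A profile has at most one CSCW. Summing over $a$ and applying Proposition 4 gives the bound $m^{-15}$. ∎

*Proof of the bound for Condorcet-consistent rules in Theorem 9.* If a strict majority prefers some $d$ to the winner, it can elect $d$ by ranking it first. In a non-CM profile, the winner therefore has no negative majority margin.

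The probability of this event is classical (May, 1971), and we recall the estimate we need. The normalized margins of a fixed candidate converge to $(G_0+\sqrt2\,G_b)/\sqrt3$, where $G_0$ and the $G_b$ are independent standard normal variables. Let $\Phi$ be the standard normal distribution function, and fix $\eta\in(0,1)$. Splitting at $G_0=2\sqrt{(1-\eta)\ln m}$, all margins are nonnegative with limit probability
$$\mathbb E\,\Phi(G_0/\sqrt2)^{m-1}\le m^{-2(1-\eta)}+\exp\big(-m^{\eta-o(1)}\big).$$
Summing over the $m$ candidates and letting $\eta$ tend to $0$ completes the proof. ∎
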